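\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}
\title{Ergodicity of particle systems with step potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Boltzmann's ergodic hypothesis for any number of identical particles on a large torus interacting through a bounded step potential with two incommensurable values, at every high energy and for almost every stretching of the coordinate axes.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

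Boltzmann's ergodic hypothesis is a theorem for elastic hard balls on a flat torus. Ya.~Sinai \cite{Sinai} proved it for two discs. N.~Sim\'anyi, building on joint work with D.~Sz\'asz \cite{SS}, proved it for any number of balls, first for almost all values of the geometric parameters \cite{Sim1} and then for all values \cite{Sim2}. In this paper we prove the hypothesis for any number of particles interacting through a \emph{soft} pair potential, which is piecewise constant.

For \emph{smooth} potentials the known obstruction is KAM theory. V.~Donnay \cite{Don} found elliptic islands for two particles. V.~Rom-Kedar and D.~Turaev \cite{RT} proved, under mild conditions, that any number of confined particles with a smooth repelling interaction fail to be ergodic at all high energies.

Positive results for soft potentials concern two particles or, equivalently, one particle in an external field. Hyperbolicity or ergodicity has been obtained for special classes of potentials by I.~Kubo \cite{Kubo}, A.~Knauf \cite{Knauf}, P.~Baldwin \cite{Bal}, V.~Donnay and C.~Liverani \cite{DL}, and P.~B\'alint and I.~P.~T\'oth \cite{BT}; see the survey \cite{Liv}. As far as we know, ergodicity has not been proved for any gas of \emph{three or more} particles whose pair potential takes a finite non-zero value.

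Our argument uses no hyperbolicity. It is closer to the theory of polygonal billiards, where the ergodicity of almost all directional flows in rational polygons is due to S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS}, and the ergodicity and weak mixing of all irrational triangles were recently proved in \cite{OA1}, \cite{OA2}. A gas with a step potential is not a billiard, since its velocities are transformed by non-linear maps. However, if the steps are parallel to the axes, the motions along the different axes commute outside a set of codimension two. This turns out to be enough.

\subsection{Step potentials}
Let $d\geq 2$. A \emph{step potential} is a non-zero, even, compactly supported function $\varphi:\R^d\to(-\infty,+\infty]$ which is constant on each of the open boxes cut out by finitely many hyperplanes $\{\xi_a=c\}$, $1\leq a\leq d$. Its \emph{values} are those taken on these boxes. We choose the units so that $[-1,1]^d$ is the smallest box containing the support. A potential is \emph{repulsive} if it depends only on $|\xi_1|,\dots,|\xi_d|$ and is non-increasing in each of them. The value $+\infty$ describes a hard core.

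Fix $N\geq 2$ and lengths
\begin{equation}\label{eq:dilute}
L_1,\dots,L_d>N^2/2 .
\end{equation}
Given \emph{stretch factors} $s\in(0,\infty)^d$, let $\varphi_s(\xi)=\varphi(\xi_1/s_1,\dots,\xi_d/s_d)$. We consider $N$ particles of unit mass on the torus $\prod_a\R/s_aL_a\Z$, with Hamiltonian
$$
H=\frac12\sum_i|v_i|^2+\sum_{i<j}\varphi_s(q_i-q_j).
$$
Superscripts will denote coordinates. The particles move freely until some difference $q_i^a-q_j^a$ reaches a discontinuity, beyond which the potential is higher by $\Delta\in(-\infty,+\infty]$. At such an \emph{event} only $v_i^a$ and $v_j^a$ change. Their sum is conserved, and their difference $w$ follows the usual law of refraction:
\begin{equation}\label{eq:rule}
w\mapsto \operatorname{sgn}(w)\sqrt{w^2-4\Delta}\quad\text{if } w^2>4\Delta,
\qquad w\mapsto -w\quad\text{otherwise}.
\end{equation}

\subsection{Phase space}
As for hard balls, the trivial integrals must be removed. We fix the energy $H=E>0$, we set the total momentum to zero, and we identify configurations which differ by a common translation. The resulting phase space $Z$ carries the microcanonical probability measure $m$, proportional to $\delta(E-H)\,dq\,dv$. The flow on $Z$ is defined almost everywhere and preserves $m$ (Lemma~\ref{lm:flow}). We call it the \emph{gas flow} with parameters $(\varphi,E,s)$.

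\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a bounded step potential, and assume \eqref{eq:dilute}.
\begin{enumerate}
\item If two non-zero values of $\varphi$ have irrational ratio, there is $E_0=E_0(\varphi,N)$ such that, for every $E>E_0$ and Lebesgue almost every $s$, the gas flow is weakly mixing, and in particular ergodic.
\item Otherwise the gas flow is not ergodic for any $E$ and $s$.
\end{enumerate}
\end{theorem}

No sign is imposed on $\varphi$, so attractive wells are allowed. In the repulsive case we can allow a hard core, and we get an explicit threshold for the energy per particle.

\begin{theorem}\label{thm:rep}
Let $\varphi$ be a repulsive step potential with two finite positive values $h_1,h_2$ of irrational ratio, and assume \eqref{eq:dilute}. For every
$$E>4d(N-1)(h_1+h_2)$$
and Lebesgue almost every $s$, the gas flow is weakly mixing.
\end{theorem}

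A simple example is the potential equal to $\sqrt2$ on $[-\frac12,\frac12]^d$ and to $1$ on the rest of $[-1,1]^d$. Some lower bound on the energy is needed: for $E<1$ this example is a gas of parallel hard boxes, in which the kinetic energy along each axis is conserved.

\subsection{Continuous potentials}
The theorems show that the non-ergodicity of smooth interactions does not survive uniformly small perturbations.

\begin{corollary}\label{cor:dense}
Let $\psi$ be an even continuous function supported in $[-1,1]^d$, let $\epsilon>0$, and assume \eqref{eq:dilute}. For every sufficiently large $E$ there are a step potential $\varphi$ and stretch factors $s$, with
$$\sup|\varphi_s-\psi|<\epsilon\quad\text{and}\quad\max_a|s_a-1|<\epsilon,$$
such that the gas flow is weakly mixing. If $\psi$ is repulsive, this holds for every $E>0$.
\end{corollary}

Like the results of \cite{SS} and \cite{Sim1}, ours hold for almost every value of a geometric parameter. We cannot decide any prescribed value of $s$, such as the one giving exact cubes. Our method also says nothing about steps with round boundaries, or about dense gases.

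\medskip
In Section~\ref{sec:dict} we interpret the stretch factors as a direction in a family of almost commuting flows, and state an ergodicity criterion for such families. Section~\ref{sec:calc} sets up a calculus for them, and Section~\ref{sec:energy} proves the criterion. In Section~\ref{sec:proofs} we show that a function invariant under the motion along each single axis is constant, and deduce the results above.

\section{Stretches and Directions}\label{sec:dict}

From now on $\varphi$ is bounded or repulsive. Divide the $a$-th coordinate of each position by $s_a$, leaving the velocities unchanged. Then $(Z,m)$ no longer depends on $s$. Let $W=\{x\in\R^N:\sum x_i=0\}$. The velocity is $v=(v^1,\dots,v^d)\in W^d$, and the position $q=(q^1,\dots,q^d)$ lies in a torus $Q=Q^1\times\dots\times Q^d$ of dimension $n=d(N-1)\geq2$.

A \emph{wall of type $a$} is a hypersurface $\{q^a_i-q^a_j=c\}$, where $\{\xi_a=c\}$ is one of the hyperplanes defining $\varphi$. We take this family of hyperplanes to be symmetric. The total potential $V$ is constant on each component of the complement of the walls. The speed $|v|$ is bounded on $Z$ by a constant $v_{\max}$. The projection of $m$ to $Q$ has bounded density, proportional to $(E-V)^{(n-2)/2}$ on $\{V<E\}$.

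For any $\kappa\in\R^d$ consider the motion
$$
\dot q^a=\kappa_av^a,\qquad 1\leq a\leq d,
$$
with the law \eqref{eq:rule} at the walls, and let $\Phi_\kappa$ be its time one map. The gas flow is $t\mapsto\Phi_{t\kappa}$ with $\kappa_a=1/s_a$. If $\e_a$ is a vector of the standard basis, we call $t\mapsto\Phi_{t\e_a}$ the \emph{$a$-flow}. It moves $(q^a,v^a)$ and freezes all other variables.

\begin{lemma}\label{lm:flow}
For every $\kappa$, the maps $\Phi_{t\kappa}$, $t\in\R$, form a flow which is defined almost everywhere and preserves $m$. Almost every orbit has finitely many events in bounded time.
\end{lemma}

\begin{proof}
Let $\kappa\neq0$. Between walls the motion is linear and preserves $m$. On a wall of type $a$, write $v=v_{\rm tan}+v_\nu$ for the tangential and normal components. The flux of $m$ through the wall is proportional to
$$
|\kappa_a|\,|v_\nu|\,\delta(E-H)\,dv\,dq_{\rm tan}=|\kappa_a|\,dv_{\rm tan}\,dq_{\rm tan}.
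$$
It is finite. The law \eqref{eq:rule} is a bijection from incoming to outgoing states which fixes $q$ and $v_{\rm tan}$, so it preserves the flux. The orbits which meet two walls at once, or arrive with $w^2=4\Delta$, form a null set. Hence the motion is a special flow, under a positive roof, over a map preserving a finite measure. The sums of the roof diverge almost everywhere by Poincar\'e recurrence. Finally, \eqref{eq:rule} shows that the motion with parameter $-\kappa$ retraces the motion with parameter $\kappa$.
\end{proof}

Let $(Z,m)$ now be any standard probability space. A jointly measurable family $\{\Phi_x\}_{x\in\R^d}$ of measure preserving maps of $Z$ will be called \emph{almost commuting} if it has the following two properties.
\begin{itemize}
\item[(A1)] For every $x$, the maps $\Phi_{tx}$, $t\in\R$, form a flow.
\item[(A2)] There is $C$ such that for every $\epsilon>0$ there is a set $G_\epsilon$, with $m(Z\setminus G_\epsilon)\leq C\epsilon^2$, on which $\Phi_y\Phi_x=\Phi_{x+y}$ whenever $|x|,|y|\leq\epsilon$.
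\end{itemize}
Each identity between maps is only required to hold almost everywhere. If $\{\Phi_x\}$ is almost commuting, so is $\{\Phi_x\times\Phi_x\}$.

\begin{lemma}\label{lm:commute}
The family $\{\Phi_\kappa\}$ of the gas is almost commuting.
\end{lemma}

\begin{proof}
Let $G_\epsilon$ be the set where $q$ is within distance $2\epsilon v_{\max}$ of walls of at most one type. Walls of different types come from different factors of $Q$, so the complement has measure $O(\epsilon^2)$.

Start at a point of $G_\epsilon$ which is far from all walls of type other than $a$, and let $|\kappa|,|\kappa'|\leq\epsilon$. None of those walls is met by $\Phi_\kappa$, $\Phi_{\kappa'}\Phi_\kappa$ or $\Phi_{\kappa+\kappa'}$. Thus $q^b$ moves freely for $b\neq a$, while $(q^a,v^a)$ follows the $a$-flow in a potential which does not change. Both $\Phi_{\kappa'}\Phi_\kappa$ and $\Phi_{\kappa+\kappa'}$ therefore advance the variables of each axis $b$, including $b=a$, by the time $\kappa_b+\kappa_b'$.
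\end{proof}

\begin{theorem}\label{thm:crit}
Let $\{\Phi_x\}_{x\in\R^d}$ be almost commuting. For almost every $\kappa\in\R^d$, every function in $L^2(Z)$ invariant under the flow $\Phi_{t\kappa}$ is invariant under each of the flows $\Phi_{t\e_a}$, $1\leq a\leq d$.
\end{theorem}

For commuting flows this goes back to C.~Pugh and M.~Shub \cite{PS}. For the directional flows of a compact translation surface it is the ergodicity statement of \cite{KMS}. It is an abstract counterpart of the theorem of \cite{OA1}, and we do not claim the underlying mechanism as new. The comparison of consecutive angular Fourier modes used below is that of V.~Guillemin and D.~Kazhdan \cite{GK}. The equality of the two Cauchy--Riemann norms on a singular flat surface is due to G.~Forni \cite{Forni}, and was applied to geodesic flows in \cite{FM}. We give a complete proof because our flows do not come from a compact surface.

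\section{Calculus for almost commuting flows}\label{sec:calc}

In this section and the next, $\{\Phi_x\}$ is an almost commuting family indexed by $x\in\R^2$. Constants $C$ depend only on the constant in (A2), and $\norm{\cdot}$ is the norm of $L^2(Z)$.

\subsection{Long rectangles}
We first show that the defect of commutation is controlled by area, whatever the shape. All rectangles are closed and centered at the origin, with arbitrary orientation.

\begin{lemma}\label{lm:rect}
For every rectangle $B$ there is a set $G_B$, with $m(Z\setminus G_B)\leq C\operatorname{area}(B)$, on which $\Phi_y\Phi_x=\Phi_{x+y}$ for all $x,y\in B$.
\end{lemma}

\begin{proof}
Use coordinates parallel to the sides of $B$. Let $\delta$ be smaller than both half-sides, let $K=2B$, and let $\Lambda=K\cap\frac\delta2\Z^2$. Set
$$G_B=\bigcap_{p\in\Lambda}\Phi_p^{-1}(G_{3\delta}).$$
Since $\#\Lambda\leq C\operatorname{area}(B)/\delta^2$, the bound on the measure follows from (A2). We claim that, on $G_B$,
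\begin{equation}\label{eq:step}
\Phi_{x'}=\Phi_{x'-x}\Phi_x\qquad\text{for all }x,x'\in K\text{ with }|x-x'|\leq\delta .
\end{equation}

Suppose this is known for $|x|,|x'|\leq r$, as it is for $r=0$. Let $|x|,|x'|\leq r+\delta$, and let $\bar x,\bar x'\in K$ be the nearest points to $x,x'$ in the disc of radius $r$. Then $|\bar x-\bar x'|\leq\delta$. Rounding the coordinates of $\bar x$ towards zero gives $p\in\Lambda$ with $|p|\leq r$ and $|p-\bar x|\leq\delta$. By (A1) and the induction hypothesis, on $G_B$,
$$
\Phi_x=\Phi_{x-\bar x}\Phi_{\bar x-p}\Phi_p,\qquad
\Phi_{x'}=\Phi_{x'-\bar x'}\Phi_{\bar x'-\bar x}\Phi_{\bar x-p}\Phi_p .
$$
Since $\Phi_p$ maps $G_B$ into $G_{3\delta}$, property (A2) gives $\Phi_x=\Phi_{x-p}\Phi_p$ and
$$\Phi_{x'}=\Phi_{x'-p}\Phi_p=\Phi_{x'-x}\Phi_{x-p}\Phi_p.$$
This proves \eqref{eq:step} by induction.

For $x,y\in B$, the segment from $x$ to $x+y$ lies in $K$. Divide it into $l$ equal steps of length at most $\delta$. Then \eqref{eq:step} gives $\Phi_{x+y}=(\Phi_{y/l})^l\Phi_x=\Phi_y\Phi_x$ on $G_B$.
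\end{proof}

\subsection{A Sobolev space}
Let $U_xf=f\circ\Phi_x$. The unitary group $t\mapsto U_{tx}$ is measurable, hence strongly continuous. Let $X_x$ be its generator, and write $X=X_{\e_1}$, $Y=X_{\e_2}$.

The inverses of $\Phi_y\Phi_x$ and $\Phi_{x+y}$ agree on $G_B$ for $x,y\in B$, by Lemma~\ref{lm:rect} applied to $-y,-x$. Therefore
\begin{equation}\label{eq:UU}
U_xU_yF=U_{x+y}F\qquad\text{if }x,y\in B\text{ and }F=0\text{ outside }G_B .
\end{equation}
For such an $F\in L^2(Z)$, and for $\zeta$ smooth with compact support in the interior of $B$, put
$$
I(\zeta,F)=\int\zeta(y)\,U_yF\,dy .
$$
By \eqref{eq:UU}, $U_xI(\zeta,F)=\int\zeta(y-x)U_yF\,dy$ for small $x$. Hence
\begin{equation}\label{eq:der}
X_xI(\zeta,F)=-I(\partial_x\zeta,F).
\end{equation}

Let $\mathcal S$ be the linear span of these functions, over all $B$, $\zeta$, $F$. By \eqref{eq:der}, $X$ and $Y$ preserve $\mathcal S$ and commute on it, and $X_x=x_1X+x_2Y$ on $\mathcal S$. Let $\W$ be the closure of $\mathcal S$ for the norm $(\norm f^2+\norm{Xf}^2+\norm{Yf}^2)^{1/2}$. It is a separable Hilbert space. Since generators are closed, $\W$ lies in the domain of every $X_x$, and $X_x=x_1X+x_2Y$ on $\W$.

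Define $\partial=\frac12(X-iY)$ and $\bar\partial=\frac12(X+iY)$. For $f\in\mathcal S$ we have
$$\langle Xf,Yf\rangle=-\langle YXf,f\rangle=-\langle XYf,f\rangle=\langle Yf,Xf\rangle,$$
so this number is real. By density,
\begin{equation}\label{eq:CR}
\norm{\partial f}=\norm{\bar\partial f}\qquad\text{for all }f\in\W .
\end{equation}

\section{Vanishing Energy}\label{sec:energy}

Let $e_\theta=(\cos\theta,\sin\theta)$ and $e'_\theta=(-\sin\theta,\cos\theta)$. Write $X_\theta$ and $Y_\theta$ for the generators in these two directions. The proof of Theorem~\ref{thm:crit} combines two estimates, both involving the product $\norm{X_\theta f}\,\norm{Y_\theta f}$.

\subsection{Smoothing an invariant function}

\begin{lemma}\label{lm:smooth}
Let $u$ be invariant under the flow in the direction $e_\theta$, with $|u|\leq1$. For $T\geq1$ set
$$\omega(T)=\sup_{|r|\leq1/T}\norm{U_{re'_\theta}u-u}.$$
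For every integer $l\geq1$ there is $f\in\mathcal S$ such that
$$
\norm{f-u}+T\norm{X_\theta f}+T^{-1}\norm{Y_\theta f}\leq C\bigl(2^l\omega(T)+l^{-1/2}\bigr).
$$
\end{lemma}

\begin{proof}
Write $y=te_\theta+re'_\theta$. Let $B_j$ be the rectangle $|t|\leq2^{-j}T$, $|r|\leq2^{-j}/T$, and let $G_j=G_{B_j}$. Then $m(Z\setminus G_j)\leq C4^{-j}$, uniformly in $T$.

Let $\zeta$ be supported in $B_j$. By \eqref{eq:UU} and the invariance of $u$,
\begin{equation}\label{eq:split}
I(\zeta,1_{G_j}u)=\Bigl(\int\zeta\Bigr)u+\alpha-\beta,
\end{equation}
where
$$
\alpha=\int\zeta\;U_{te_\theta}(U_{re'_\theta}u-u)\,dy,\qquad
\beta=\int\zeta\;U_{te_\theta}U_{re'_\theta}(1_{Z\setminus G_j}u)\,dy .
$$
These terms satisfy
\begin{equation}\label{eq:ab}
\norm\alpha\leq\norm\zeta_{L^1}\,\omega(T),\qquad
\norm\beta_{L^\infty}\leq\norm\zeta_{L^1},\qquad
\norm\beta_{L^1}\leq C4^{-j}\norm\zeta_{L^1}.
\end{equation}

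Fix a smooth $\eta\geq0$ with integral $1$ and compact support in $(-1,1)^2$. Put $\eta_j=4^j\eta(2^jt/T,2^jTr)$ and
$$
f=\frac1l\sum_{j=1}^lI(\eta_j,1_{G_j}u).
$$
Taking $\zeta=\eta_j$ in \eqref{eq:split} gives $\norm{f-u}\leq\omega(T)+C/l$.

By \eqref{eq:der}, to estimate $TX_\theta f$ and $T^{-1}Y_\theta f$ we take $\zeta=T\partial_t\eta_j$ and $\zeta=T^{-1}\partial_r\eta_j$. In both cases $\int\zeta=0$ and $\norm\zeta_{L^1}\leq C2^j$. The terms $\alpha_j$ contribute at most $C2^l\omega(T)$. For the terms $\beta_j$ and for $j\leq k$, \eqref{eq:ab} gives
$$|\langle\beta_j,\beta_k\rangle|\leq\norm{\beta_j}_{L^\infty}\norm{\beta_k}_{L^1}\leq C2^{j-k}.$$
Hence $\norm{\frac1l\sum_j\beta_j}^2\leq C/l$.
\end{proof}

\subsection{Angular Fourier modes}
The circle carries its normalized Lebesgue measure. We write $\norm{\cdot}_*$ for the norm of $L^2(S^1\times Z)$.

\begin{lemma}\label{lm:modes}
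Let $f_\theta=\sum_k\hat f_ke^{ik\theta}$ belong to $L^2(S^1;\W)$. For every $k\in\Z$,
$$
\norm{\partial\hat f_k}^2=\norm{\bar\partial\hat f_k}^2\leq\norm{X_\theta f_\theta}_*\,\norm{Y_\theta f_\theta}_* .
$$
\end{lemma}

\begin{proof}
We have $X_\theta=e^{i\theta}\partial+e^{-i\theta}\bar\partial$ and $-iY_\theta=e^{i\theta}\partial-e^{-i\theta}\bar\partial$. The $j$-th Fourier coefficients of $X_\theta f_\theta$ and $-iY_\theta f_\theta$ are therefore
$$a_j=\partial\hat f_{j-1}+\bar\partial\hat f_{j+1},\qquad b_j=\partial\hat f_{j-1}-\bar\partial\hat f_{j+1}.$$
By \eqref{eq:CR},
$$
\operatorname{Re}\langle a_j,b_j\rangle=\norm{\partial\hat f_{j-1}}^2-\norm{\partial\hat f_{j+1}}^2 .
$$
Sum over $j=k+1,k+3,\dots$. The right side telescopes to $\norm{\partial\hat f_k}^2$, because $\hat f_j\to0$ in $\W$. The left side is bounded by the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

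\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose first that $d=2$. Let $P_\theta$ be the conditional expectation onto the functions invariant in the direction $e_\theta$. Fix $g$ with $|g|\leq1$ and put $u_\theta=P_\theta g$. This depends measurably on $\theta$, by the mean ergodic theorem.

Fix $l$ and $T$. Let $\epsilon(\theta)$ be twice the bound of Lemma~\ref{lm:smooth} for $u_\theta$; it is a bounded measurable function of $\theta$. Choose a dense sequence in $\W$, and let $f_\theta$ be its first term with
$$
\norm{f_\theta-u_\theta}+T\norm{X_\theta f_\theta}+T^{-1}\norm{Y_\theta f_\theta}<\epsilon(\theta).
$$
Then $\theta\mapsto f_\theta$ is measurable and bounded in $\W$. The factors $T$ and $T^{-1}$ cancel in Lemma~\ref{lm:modes}, and we obtain, for every $k$,
$$
\max\bigl\{\norm{\hat f_k-\hat u_k},\ \norm{\partial\hat f_k},\ \norm{\bar\partial\hat f_k}\bigr\}\leq\norm\epsilon_{L^2(S^1)} .
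$$

For each $\theta$, strong continuity gives $\omega(T)\to0$ as $T\to\infty$. By dominated convergence, the right side tends to $0$ if we let $T\to\infty$ and then $l\to\infty$. Since $X$ and $Y$ are closed, every $\hat u_k$ lies in the closed subspace $\ker X\cap\ker Y$. Hence so does $u_\theta$, for almost every $\theta$. Letting $g$ run through a countable set with dense span proves the theorem for $d=2$.

For $d>2$ fix $a$. The set of $\kappa$ for which the conclusion holds for the flow $\Phi_{t\e_a}$ is measurable. The family restricted to any plane containing $\e_a$ is almost commuting. By the case $d=2$, this set has full measure in almost every line parallel to $\e_a$, and we conclude by Fubini's theorem.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We return to the gas. Until \S\ref{ss:concl}, $u$ is a bounded function on $Z$ invariant under the $a$-flow for every $a$. We will show that $u$ is constant.

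A set $A$ of particles is \emph{$b$-isolated} if $\operatorname{dist}(q^b_i,q^b_j)>1$ for all $i\in A$ and $j\notin A$. It then does not interact with the other particles, and this remains so under the $a$-flow for $a\neq b$. A partition is $b$-isolated if all its blocks are. The set $A$ is \emph{$a$-connected} if it cannot be split into two non-empty parts whose $a$-th coordinates are at distance greater than $1$.

\subsection{Sliding}
Let $\tau_t=\tau_{A,a,t}$ add $t$ to $q^a_i$ for all $i\in A$. If $a\neq b$, this map preserves $m$ on the set where $A$ is $b$-isolated. We then call it a \emph{slide} along the axis $a$.

\begin{lemma}\label{lm:slide}
The function $u$ is invariant under all slides.
\end{lemma}

\begin{proof}
We may assume that $A$ is a proper non-empty subset. Let $q'$ and $v'$ collect the variables of the axes other than $a$. On $Z$, the length $|v'|$ is determined by the remaining variables. Fix $q'$, such that $A$ is $b$-isolated, and fix $v'/|v'|$. Then $u$ becomes a function of $(q^a,v^a)$ on the region $\{\frac12|v^a|^2+V<E\}$, where the conditional measure of $m$ is equivalent to Lebesgue measure. Extend this function by zero. For almost all the fixed values it is square integrable and invariant under the $a$-flow.

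Write $v^a=v^\circ+r\zeta$, where $\zeta\in W$ is constant on $A$ and on its complement, the two constants differing by $1$, and $v^\circ\perp\zeta$. The two groups of particles do not interact, so $r$ is conserved. By Galilean invariance the $a$-flow acts on $(q^a,v^\circ)$ as $\tau_{rt}\circ\Psi_t$. Here $\Psi_t$ is a volume preserving flow which commutes with the $\tau_t$ and does not depend on $r$.

Let $u_k(\cdot,r)$ be the $k$-th Fourier component of $u(\cdot,r)$ under the circle action $\tau$. For almost every $r$ it satisfies
$$u_k(\cdot,r)\circ\Psi_t=e^{-2\pi ikrt/L_a}\,u_k(\cdot,r).$$
The flow $\Psi_t$ has only countably many eigenvalues in $L^2$. Hence $u_k=0$ almost everywhere for $k\neq0$.
\end{proof}

By a \emph{move} we mean an $a$-flow run for a rational time, or a slide by a rational amount. There are countably many moves and they preserve $m$. We can therefore discard any null set, together with all its images under sequences of moves. We discard in this way the points where an $a$-flow is undefined, where a move changes $u$, where $q$ lies on a wall, or where two particles share a coordinate of position or of velocity. We do the same with the null sets met below. All the conditions we impose on the parameters of moves will be open, so rational parameters suffice.

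We record one consequence of \eqref{eq:dilute}.
\begin{itemize}
\item[(S)] If a partition is $b$-isolated and $a\neq b$, then slides of its blocks along $a$ make it $a$-isolated.
\end{itemize}
Indeed, place the blocks one after the other. The shift of a block $A$ has to avoid a closed set of measure at most $2|A|(N-|A|)\leq N^2/2<L_a$.

\subsection{Separating the particles}

\begin{lemma}\label{lm:disperse}
Let $a\neq b$ and $|A|\geq2$. Let $F$ be the set of points where $A$ is $b$-isolated and stays $a$-connected at all times under the $a$-flow.
\begin{enumerate}
\item If $\varphi$ is repulsive, then $m(F)=0$.
\item If $\varphi$ is bounded, there is $R=R(\varphi,N)$ such that $|v^a_i-v^a_j|\leq R$ for all $i,j\in A$, almost everywhere on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_a>N$, on $F$ the points $q_i^a$, $i\in A$, leave exactly one gap longer than $1$ in the circle. Cut the circle there and lift them to real numbers $x_i$ with $\sum_Ax_i=0$. Then $|x_i|\leq N$, the $x_i$ are continuous in time, and two particles interact only if $|x_i-x_j|\leq1$. We write $v_i$ for $v_i^a$.

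(1) Consider the virial $J=\sum_Ax_iv_i$. Between events its derivative is $\sum_A(v_i-\bar v)^2$, where $\bar v$ is the mean velocity of $A$. At an event of the pair $i,j$ it changes by $(x_i-x_j)$ times the jump of $v_i$. For a repulsive potential this is non-negative, by \eqref{eq:rule}. Thus $J$ is bounded and non-decreasing along a measure preserving flow, so it is constant along almost every orbit in $F$. This forces all the $v_i$ to be equal, which happens only on a null set.

(2) Let $M$ be a large constant depending on $\varphi$ and $N$, and let $R=M^{N^2}$. Suppose that some difference $|v_i-v_j|$ exceeds $R$. By the pigeonhole principle there is $\rho=M^k$, $0\leq k<N^2$, such that no difference lies in $(\rho,M\rho]$. The relation $|v_i-v_j|\leq\rho$ then divides $A$ into at least two classes.

Follow the orbit as long as every velocity is within $M\rho/4$ of its initial value. Two particles of different classes then have a relative velocity of constant sign, of size at least $M\rho/2$. Hence the number of events between different classes is at most a constant $C$ which does not depend on $M$. If $M$ is large, each of them changes the velocities by at most $1$.

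For a class $\Gamma$, let $v_0$ be the initial velocity of one of its members, and put
$$
\mathcal E=\frac12\sum_{i\in\Gamma}(v_i-v_0)^2+\sum_{i<j\in\Gamma}\bigl(\varphi(q_i-q_j)+\norm\varphi_\infty\bigr).
$$
Events inside $\Gamma$ conserve $\mathcal E$, and each other event changes $\sqrt{\mathcal E}$ by at most $1$. So $|v_i-v_0|\leq C'\rho$ for $i\in\Gamma$, with $C'$ independent of $M$. If $M>8C'$, the velocities can never leave the allowed range. Two classes then drift apart without bound, contradicting $|x_i|\leq N$.
\end{proof}

Let $\Omega_b\subset Z$ be the set where every single particle is $b$-isolated, and let $\Omega=\bigcup_b\Omega_b$.

\begin{lemma}\label{lm:free}
Suppose that $\varphi$ is repulsive, or that $\varphi$ is bounded and $E$ is large in terms of $\varphi$ and $N$. Then almost every point can be carried into $\Omega$ by moves.
\end{lemma}

\begin{proof}
Consider all the points reachable from a given one. Among the partitions which are isolated along some axis at one of these points, choose one, $\Part$, with the largest number of blocks. Call a reachable point \emph{extremal} if $\Part$ is $c$-isolated there for some $c$.

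At such a point every block is $c$-connected, by maximality. For $a\neq c$, every block stays $a$-connected under the $a$-flow. Otherwise, once a block has split, (S) would produce a finer $a$-isolated partition. Also by (S), we can pass to an extremal point at which $\Part$ is isolated along any chosen axis, without changing the velocities or the relative positions inside blocks.

Suppose that a block $A$ has at least two elements. In the repulsive case this contradicts Lemma~\ref{lm:disperse}(1). In the bounded case Lemma~\ref{lm:disperse}(2) gives:
\begin{itemize}
\item[($*$)] at every extremal point, the velocities of two particles in the same block differ by at most $R$ along each axis.
\end{itemize}
We will contradict ($*$) by giving a large impulse to one particle of $A$.

Let $R'$ be a large constant depending on $\varphi$ and $N$. If $E$ is large enough, the total momentum being zero, ($*$) yields an axis $a$ and a second block $A'$ such that $|v_i^a-v_j^a|\geq R'$ for all $i\in A$, $j\in A'$. Fix $b\neq a$. The potential is non-zero on some box bordering the hyperplane $\{\xi_a=1\}$ from inside, and it vanishes for large $|\xi_b|$. So there are two such boxes, adjacent across a hyperplane $\{\xi_b=\text{const}\}$, with values $h>h'$. Let $\xi^*$ be a point interior to their common face of codimension two in $\{\xi_a=1\}$.

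All blocks are $a$-connected and $L_a>N$. We can therefore slide them along $a$ into consecutive positions, with $A'$ just after $A$, and with the following gaps. The gap between the last particle $i$ of $A$ and the first particle $j$ of $A'$ lies in $(1,1+\delta)$. All other gaps between blocks exceed $1$ by an amount independent of the small number $\delta$. Now $\Part$ is $a$-isolated, so we can slide $A'$ along the other axes until each coordinate of $\xi=q_j-q_i$ is within $\delta$ of that of $\xi^*$, on the side of the value $h$.

We now turn $\xi$ around $\xi^*$ in four steps, running each flow forwards or backwards as needed:
\begin{enumerate}
\item the $a$-flow takes $\xi$ into the box of value $h$;
\item the $b$-flow takes it into the box of value $h'$;
\item the $a$-flow takes it out of the support;
\item the $b$-flow brings it back to the initial side.
\end{enumerate}
Let $w=v_j-v_i$. One turn lowers $w_a^2/4$ by $h-h'$ and raises $w_b^2/4$ by the same amount. There is no reflection, because step (2) is downhill and $|w_a|$ is large. Repeat the turn until $|w_a|$ is between one third and one half of its initial value.

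The number of turns is bounded independently of $\delta$, and $|w_a|$, $|w_b|$ stay bounded below. So the total time is $O(\delta)$, and for small $\delta$ no other pair has an event. The final point is extremal. The velocity $v_i^a$ has changed by at least $R'/4$, and the other velocities in $A$ have not changed. For $R'>8R$ this contradicts ($*$).
\end{proof}

\subsection{A Collision Lemma}
On $\Omega$ the potential vanishes, so $v$ lies on the sphere $S=\{v\in W^d:\frac12|v|^2=E\}$. By Lemma~\ref{lm:slide}, on $\Omega_b$ the function $u$ depends only on $(q^b,v)$. Comparing two axes on $\Omega_b\cap\Omega_c$, we find a function $\bar u$ on $S$ such that
$$u(q,v)=\bar u(v)\quad\text{almost everywhere on }\Omega.$$

From now on $\varphi$ has two finite non-zero values $h_1,h_2$ with irrational ratio. Set $\lambda=h_1+h_2$ under the hypotheses of Theorem~\ref{thm:rep}, and $\lambda=8\norm\varphi_\infty$ under those of Theorem~\ref{thm:main}. Call the pair $i,j$ \emph{hot} at $v$ if $\frac14|v_i-v_j|^2>d\lambda$.

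\begin{lemma}\label{lm:collide}
On the set where the pair $i,j$ is hot, $\bar u$ is invariant under all rotations of $w=v_i-v_j\in\R^d$ which leave $v_i+v_j$ and the other velocities fixed.
\end{lemma}

\begin{proof}
Put $k_a=w_a^2/4$. We regard $\bar u$ as a function of $k=(k_1,\dots,k_d)$ and of the signs of the $w_a$, the other variables being fixed. All identities hold almost everywhere.

Suppose that all particles other than $i,j$ are $b$-isolated, and that $\operatorname{dist}(q_i^a,q_j^a)>1$ for some $a\neq b$. Sliding the other particles along $a$ brings us into $\Omega_a$, since $2(N-1)<L_a$. Hence $u=\bar u(v)$ at such a point.

\emph{Transfers of energy.} Place $\xi=q_i-q_j$ in a box with finite non-zero value $h$. Place each other particle so that it is isolated along every axis, which is possible since $L_a>N$. Say that the pair can \emph{exit along $a$} if the $a$-flow, run forwards or backwards, takes $|\xi_a|$ beyond $1$ without reflection. In that case $k_a$ increases by $h$, the signs do not change, and the previous paragraph applies. So, if the pair can exit along both $a$ and $b$,
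\begin{equation}\label{eq:transfer}
\bar u(k+h\e_a)=\bar u(k+h\e_b).
\end{equation}
The pair can exit along $a$ in each of the following cases:
\begin{itemize}
\item[(i)] $\varphi$ is repulsive;
\item[(ii)] $k_a>2\norm\varphi_\infty$;
\item[(iii)] the box borders $\{\xi_a=1\}$ and $k_a+h>0$.
\end{itemize}

We use the following fact \cite{FW}. A measurable function with two incommensurable periods $p_1,p_2>0$ on an interval of length at least $p_1+p_2$ is constant. Indeed, on $(0,p_1+p_2)$ it is invariant under the irrational rotation by $p_1$.

Consider a segment of the positive orthant along which only $k_a,k_b$ vary, with constant sum greater than $\lambda$. In the repulsive case, (i) and \eqref{eq:transfer} give the periods $h_1,h_2$ on the whole segment, so $\bar u$ is constant on it. In the bounded case, (ii) gives the periods $|h_1|,|h_2|$ on the middle part $\{k_a,k_b>2\norm\varphi_\infty\}$. That part has length greater than $4\norm\varphi_\infty$, so $\bar u$ is constant there. Now take a box of value $h\neq0$ bordering $\{\xi_b=1\}$. By (ii) and (iii) it gives the period $|h|$ on $\{k_a>2\norm\varphi_\infty\}$. This extends the constancy to one end of the segment, and the other end is symmetric.

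If the pair is hot, the largest $k_a$ exceeds $\lambda$. Near such a point $\bar u$ is constant in each direction $\e_a-\e_b$. Thus $\bar u$ is locally constant, hence constant, on each open simplex $\{\sum_ak_a=\text{const}>d\lambda\}$.

\emph{Changes of sign.} It remains to compare different signs. Take again a box of value $h\neq0$, possibly infinite, bordering $\{\xi_b=1\}$. Let $k_b<|h|$, and place $\xi$ very near that face.

If $h>0$, place it outside the support. The $b$-flow reflects the pair, so $\bar u$ is unchanged when $w_b$ changes sign. If $h<0$, place it inside the box, and let $k_a>2\norm\varphi_\infty$ for some $a\neq b$. The $b$-flow reflects the pair from the inside. The pair can exit along $a$ both before and after, with the same conclusion.

In both cases the change of sign preserves $\bar u$ on a non-empty open subset of each simplex. So $\bar u$ is constant on the whole sphere $\{|w|=\text{const}\}$.
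\end{proof}

The rotations in Lemma~\ref{lm:collide} are the collisions of Kac's model \cite{Kac}. We need to know that those of the hot pairs alone are transitive.

\begin{lemma}\label{lm:kac}
If $E>4d(N-1)\lambda$, then $\bar u$ is constant.
\end{lemma}

\begin{proof}
Fix $v\in S$. Since $\sum_{i<j}|v_i-v_j|^2=2NE$, some pair has $|v_i-v_j|^2\geq4E/(N-1)$. Every other velocity is at distance at least $\frac12|v_i-v_j|$ from $v_i$ or from $v_j$. So the hot pairs form a connected graph on the $N$ particles, and they remain hot near $v$.

Choose $a$ with $v^a\neq0$, and let $b\neq a$. Regard $v^a+iv^b$ as a vector of $W_\C=W\otimes\C$. The rotation of $v_i-v_j$ in the plane of the axes $a,b$ is generated by $i\Pi_{ij}$, where $\Pi_{ij}$ is the orthogonal projection onto the line spanned by the difference of the $i$-th and $j$-th basis vectors. Near $v$, the distribution $\bar u$ is annihilated by these vector fields for all hot pairs, hence by the Lie algebra $\mathfrak g$ which they generate.

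We claim that $\mathfrak g=\mathfrak u(W_\C)$. Add the edges of a spanning tree one at a time, keeping the subtree connected. Suppose that $\mathfrak g\supset\mathfrak u(W')$, where $W'$ is spanned by the earlier edges. The new edge gives a vector $\xi'+\xi''$ with $\xi'\in W'$ and $\xi''\perp W'$, both non-zero. Put $M(\eta)=\xi''\eta^*-\eta\,\xi''^*$ for $\eta\in W'$. The bracket of $i\Pi_{W'}$ with the new generator is a non-zero multiple of $M(\xi')$. Since $[T,M(\eta)]=M(T\eta)$ for $T\in\mathfrak u(W')$, we get every $M(\eta)$. The bracket $[M(\eta),M(i\eta)]$ then gives $i\xi''\xi''^*$ modulo $\mathfrak u(W')$. So $\mathfrak g\supset\mathfrak u(W'\oplus\C\xi'')$, and the claim follows by induction.

The vector fields of $\mathfrak g$ thus span, at $v$, all tangent vectors to $S$ which involve only the axes $a$ and $b$. As $v^a\neq0$, these spaces together span $T_vS$ when $b$ varies. So $\bar u$ is constant near every point of the connected sphere $S$.
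\end{proof}

\subsection{Conclusion}\label{ss:concl}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:rep}]
We begin with Theorem~\ref{thm:main}(2). All the values of $\varphi$ lie in $h\Z$ for some $h>0$. An event changes $\frac12|v^1|^2$ by an element of $h\Z$. So $\frac12|v^1|^2\bmod h$ is a first integral, and it is not constant because $d\geq2$.

In the remaining cases, let $E$ be large enough for Lemmas~\ref{lm:free} and \ref{lm:kac}. Under the hypotheses of Theorem~\ref{thm:rep}, the stated bound suffices. By these two lemmas, a bounded function invariant under all the $a$-flows is constant.

By Lemma~\ref{lm:commute}, Theorem~\ref{thm:crit} applies to the family $\Phi_\kappa\times\Phi_\kappa$ on $Z\times Z$. Its conclusion holds for $\kappa=(1/s_1,\dots,1/s_d)$, for almost every $s$. Fix such an $s$. Applied to functions of the first variable only, the conclusion shows that the gas flow is ergodic.

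Let $f$ be an eigenfunction of the gas flow, normalized so that $|f|=1$. Then $f(z)\overline{f(z')}$ is invariant on $Z\times Z$, hence invariant under $\Phi_{t\e_a}\times\Phi_{t\e_a}$ for every $a$. It follows that
$$f\circ\Phi_{t\e_a}=e^{i\mu_at}f$$
for some $\mu_a\in\R$. On $\Omega_b$, with $b\neq a$, the $a$-flow is the linear flow $q^a\mapsto q^a+tv^a$. Expand $f$ there in a Fourier series in $q^a$. The coefficient of frequency $\chi$ is supported on $\{\chi(v^a)=\mu_a\}$, which is a null subset of $S$ when $\chi\neq0$. Since $f$ does not vanish, the coefficient of frequency $0$ is non-zero, so $\mu_a=0$. Thus $f$ is invariant under all the $a$-flows, and is constant. The gas flow is therefore weakly mixing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Divide $[-1,1]^d$ into equal small cubes, and let $\varphi_0$ be the minimum of $\psi$ on each of them. For a fine subdivision, $\sup|\varphi_0-\psi|<\epsilon/3$. A small even perturbation of the values gives a step potential $\varphi$ as in Theorem~\ref{thm:main}(1), with $\sup|\varphi-\psi|<2\epsilon/3$. By the uniform continuity of $\psi$, we have $\sup|\varphi_s-\psi|<\epsilon$ for all $s$ close to $(1,\dots,1)$. Almost every such $s$ gives a weakly mixing flow.

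If $\psi$ is repulsive, so is $\varphi_0$, and $\varphi_0$ vanishes on the cubes which touch the boundary. Add $h_1$ on the $2^d$ corner cubes and $h_2$ on all the others. Here $0<h_1<h_2<\epsilon/3$, the ratio $h_1/h_2$ is irrational, and $4d(N-1)(h_1+h_2)<E$. The resulting potential is repulsive and takes the values $h_1$ and $h_2$, so Theorem~\ref{thm:rep} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} P.~R.~Baldwin, \emph{Soft billiard systems}, Phys. D \textbf{29} (1988), 321--342.

\bibitem{BT} P.~B\'alint and I.~P.~T\'oth, \emph{Hyperbolicity in multi-dimensional Hamiltonian systems with applications to soft billiards}, Discrete Contin. Dyn. Syst. \textbf{15} (2006), 37--59.

\bibitem{Don} V.~Donnay, \emph{Non-ergodicity of two particles interacting via a smooth potential}, J. Statist. Phys. \textbf{96} (1999), 1021--1048.

\bibitem{DL} V.~Donnay and C.~Liverani, \emph{Potentials on the two-torus for which the Hamiltonian flow is ergodic}, Comm. Math. Phys. \textbf{135} (1991), 267--302.

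\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{Forni} G.~Forni, \emph{Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus}, Ann. of Math. \textbf{146} (1997), 295--344.

\bibitem{FM} G.~Forni and N.~Moll, \emph{Cohomological equation for geodesic flows on flat surfaces}, preprint, 2025.

\bibitem{GK} V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{Kac} M.~Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symposium, vol.~III, 1956, 171--197.

\bibitem{KMS} S.~Kerckhoff, H.~Masur and J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.

\bibitem{Knauf} A.~Knauf, \emph{Ergodic and topological properties of Coulombic periodic potentials}, Comm. Math. Phys. \textbf{110} (1987), 89--112.

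\bibitem{Kubo} I.~Kubo, \emph{Perturbed billiard systems, I}, Nagoya Math. J. \textbf{61} (1976), 1--57.

\bibitem{Liv} C.~Liverani, \emph{Interacting particles}, in: Hard Ball Systems and the Lorentz Gas, Encyclopaedia Math. Sci. \textbf{101}, Springer, 2000.

\bibitem{OA1} OpenAI, \emph{Ergodicity of triangular billiards with an irrational angle}, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Weak mixing of triangular billiards with an irrational angle}, preprint, October 2026, github.com/openai/math.

\bibitem{PS} C.~Pugh and M.~Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{RT} V.~Rom-Kedar and D.~Turaev, \emph{Stable motions of high energy particles interacting via a repelling potential}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{Sim1} N.~Sim\'anyi, \emph{Proof of the ergodic hypothesis for typical hard ball systems}, Ann. Henri Poincar\'e \textbf{5} (2004), 203--233.

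\bibitem{Sim2} N.~Sim\'anyi, \emph{Singularities and non-hyperbolic manifolds do not coincide}, Nonlinearity \textbf{26} (2013), 1703--1717.

\bibitem{SS} N.~Sim\'anyi and D.~Sz\'asz, \emph{Hard ball systems are completely hyperbolic}, Ann. of Math. \textbf{149} (1999), 35--96.

\bibitem{Sinai} Ya.~G.~Sinai, \emph{Dynamical systems with elastic reflections}, Russian Math. Surveys \textbf{25} (1970), no.~2, 137--189.

\end{thebibliography}

\end{document}
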